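\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,fullpage}

\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\logdet}{\mathrm{logdet}}
\newcommand{\alogdet}{\widehat{\mathrm{logdet}}}

\begin{document}

\title{A Short Analysis of a Randomized Algorithm for the Log Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the additive and relative
error bounds of Boutsidis, Drineas, Kambadur, Kontopoulou, and
Zouzias~\cite{BDKKZ17} for approximating the log determinant of a symmetric
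positive definite (SPD) matrix. The algorithm, the bounds, and the failure
probabilities are unchanged. We dominate the random Taylor series used by the
algorithm, term by term, by a fixed scalar series whose sum is the quantity in
the error bound. After that, the power method can be analyzed by flipping one
sign, and the trace estimator by the moment generating function of one
chi-squared variable.
\end{abstract}

\section{Introduction}

Let $\A\in\R^{n\times n}$ be an SPD matrix with eigenvalues
$\lambda_1\ge\dots\ge\lambda_n>0$ and condition number
$\kappa=\lambda_1/\lambda_n$. The quantity $\logdet(\A)=\sum_j\log\lambda_j$
appears in Gaussian likelihoods throughout statistics and machine learning. A
Cholesky factorization yields it in $\OO(n^3)$ operations, but for large
matrices one would like to use only a few matrix-vector products.

Boutsidis et al.~\cite{BDKKZ17} gave such an algorithm for arbitrary SPD
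matrices. It chooses a scale $\alpha$ by the power method, keeps $m$ terms of
the Taylor series of $\log(\A/\alpha)$, and estimates the trace of the result
with Gaussian vectors. Their main result (Lemma~6 of~\cite{BDKKZ17}) states
that, for an accuracy $0<\eps<1$ and with probability at least $1-2\delta$, the
output satisfies
\begin{equation}\label{eqn:main}
\left|\alogdet(\A)-\logdet(\A)\right|\le
\left(\eps+\Big(1-\frac1{7\kappa}\Big)^m\right)\Gamma,
\qquad
\Gamma=\sum_{j=1}^n\log\frac{7\lambda_1}{\lambda_j}.
\end{equation}
They also prove a relative error bound when all eigenvalues lie in
$(\theta_1,1)$ for some $\theta_1>0$ (Lemma~8 of~\cite{BDKKZ17}).

\subsection{Our contributions}

We prove both bounds from first principles. Apart from the spectral theorem, we
use the scalar series for $\log(1-x)$, a Gaussian integral, convexity of the
exponential, and Markov's inequality.

The proof in~\cite{BDKKZ17} rests on the positive definiteness of the random
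matrix $\C=\I_n-\A/\alpha$. To obtain it, the power method must find
$\lambda_1$ within a factor smaller than seven. One then conditions on $\alpha$,
applies a trace estimation theorem to a polynomial in $\C$, and bounds the
truncation error by a trace inequality. We replace positivity by the
observation that the eigenvalues $c_j$ of $\C$ satisfy
\begin{equation}\label{eqn:idea}
|c_j|\le r_j:=1-\frac{\lambda_j}{7\lambda_1},
\qquad\text{while}\qquad
\sum_{j=1}^n\sum_{k=1}^\infty\frac{r_j^k}{k}=\Gamma .
\end{equation}
This simplifies each part of the argument.
\begin{enumerate}
\item The inequality in eqn.~(\ref{eqn:idea}) survives when $\alpha$ is
somewhat \emph{smaller} than $\lambda_1$. A cruder guarantee for the power
method is therefore enough, and a sign flip takes the place of the fourth moment
computation and the Paley--Zygmund inequality (Lemma~\ref{lem:power}).
\item The numbers $r_j$ are not random. The Gaussian vectors thus have to
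satisfy a single scalar inequality that involves neither $\alpha$ nor $m$
(Lemma~\ref{lem:trace}). No conditioning and no tail bound for general quadratic
forms is needed.
\item One deterministic estimate (Lemma~\ref{lem:series}) covers the sampling
and truncation errors, for both the additive and the relative bound. It uses no
matrix logarithm and no trace inequality.
\end{enumerate}
The proof also gives slightly more than was claimed. Eqn.~(\ref{eqn:main}) holds
for all $m$ simultaneously, so $m$ may be selected after inspecting the
estimates. Moreover, the two randomized stages need not be independent of each
other.

\subsection{Related Work}

The closest work is~\cite{BDKKZ17}, to which the algorithm, the two theorems,
and the split into sampling and truncation errors are due. The combination of a
Taylor series with random quadratic forms goes back to Barry and
Pace~\cite{BP99}, and the bounded eigenvalue setting comes from Han, Malioutov,
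and Shin~\cite{HMS15}. The positivity argument of~\cite{BDKKZ17} was later
reused for the von Neumann entropy in~\cite{KDSGD20}.

Bounds for the power method that assume no spectral gap originate with
Kuczy\'nski and Wo\'zniakowski~\cite{KW92}. For random sign
vectors,~\cite{BDKKZ17} quotes Trevisan's analysis~\cite{Tre11}, which is based
on the Paley--Zygmund inequality; see also~\cite[Appendix~A]{MdV25}. The two
devices in our Lemma~\ref{lem:power} are known. Pairing vectors that differ in
one coordinate is folklore, familiar from Freivalds' matrix product test.
Weighing the top eigendirection against all negative contributions is done, for
a Gaussian start, in~\cite[Lemma~B.1]{IP26}. The resulting factor of eight is
worse than the factor of six in~\cite{BDKKZ17} and does not give
$\alpha>\lambda_1$; it is eqn.~(\ref{eqn:idea}) that makes it sufficient.

For trace estimation,~\cite{BDKKZ17} quotes Avron and Toledo~\cite{AT11}.
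Roosta-Khorasani and Ascher~\cite{RA15} reduced the number of Gaussian samples
to $8\eps^{-2}\log(2/\delta)$. Our Lemma~\ref{lem:trace} borrows the convexity
step from their analysis of sign vectors; we apply it with absolute values
inside the sum. Cortinovis and Kressner~\cite{CK22} treat a fixed, possibly
indefinite matrix through sub-gamma tail bounds. Their Frobenius norm estimates
for the sampling error are generally sharper than $\eps\Gamma$, and we do not
try to match them. Trace estimates that are uniform over a family appear
in~\cite{CTU22}, for bounded analytic functions, and
in~\cite[Proposition~B.4]{LQ26}, for finitely many positive semidefinite
matrices with a common upper bound. None of the results just mentioned is used
below.

\section{Preliminaries}

\subsection{Notation}

We fix orthonormal eigenvectors $\uu_1,\dots,\uu_n$ with
$\A\uu_j=\lambda_j\uu_j$, and write $\nnz(\A)$ for the number of non-zero
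entries of $\A$. Logarithms are natural unless a base is shown. Throughout,
$0<\delta<1$ and $0<\eps<1$.\footnote{The pseudocode in~\cite{BDKKZ17} only asks
for $\eps>0$, but the trace lemma invoked there assumes $\eps<1$. Some upper
bound is necessary. For $n=m=1$ and $\delta=2e^{-\eps^2/20}$, their algorithm
draws one Gaussian $g$ and has error $|\log 7-\frac67g^2|$. As $\eps\to\infty$,
this violates eqn.~(\ref{eqn:main}) with probability $e^{-\OO(\eps)}$, far more
than $2\delta$.} In asymptotic running times we take $\eps,\delta\le1/2$. We
will use the series
\begin{equation}\label{eqn:taylor}
-\log(1-x)=\sum_{k=1}^\infty\frac{x^k}{k},\qquad |x|<1.
\end{equation}

\subsection{Power method}

The scale $\alpha$ is derived from the following estimate of $\lambda_1$.

\begin{algorithm}[h!]
\begin{itemize}
\item Input: SPD matrix $\A$ and positive integers $q,t$.
\item Draw $q$ independent uniform vectors from $\{-1,+1\}^n$.
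\item For each such vector $\x$, form $\z=\A^t\x$ and
$R=\z^\top\A\z/\z^\top\z$.
\item Return $\tilde\lambda_1$, the largest of the $q$ values of $R$.
\end{itemize}
\caption{Power method with $q$ restarts}\label{alg:power}
\end{algorithm}

\begin{lemma}\label{lem:power}
If $t\ge\frac12\log n$ and $q\ge\log_2(1/\delta)$, then
$\lambda_1/8\le\tilde\lambda_1\le\lambda_1$ with probability at least
$1-\delta$.
\end{lemma}

\begin{proof}
For a starting vector $\x$, put $a_j=(\uu_j^\top\x)^2$, so that $\sum_ja_j=n$.
Then $R$ is the mean of the $\lambda_j$ with weights $a_j\lambda_j^{2t}$. Hence
$0<R\le\lambda_1$, and the ratios $y_j=\lambda_j/R$ satisfy
$\sum_ja_jy_j^{2t}(y_j-1)=0$. Since $y^{2t}(y-1)\ge-1$ for all $y>0$, it follows
that
\[
a_1y_1^{2t}(y_1-1)\le n .
\]
If $a_1\ge1/n$, this forces $y_1\le8$, since otherwise the left side would
exceed $8^{2t}/n\ge e^{4t}/n\ge n$.

Some coordinate of $\uu_1$ has magnitude at least $1/\sqrt n$. Flipping that
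coordinate of $\x$ changes $\uu_1^\top\x$ by at least $2/\sqrt n$, so at least
one vector in each such pair has $a_1\ge1/n$. Each start therefore gives
$R\ge\lambda_1/8$ with probability at least $1/2$, and all of them fail with
probability at most $2^{-q}\le\delta$.
\end{proof}

\subsection{Trace estimation}

Given vectors $\g_1,\dots,\g_p\in\R^n$, define
\[
w_j=\frac1p\sum_{i=1}^p(\uu_j^\top\g_i)^2 .
\]
If a matrix $\C$ satisfies $\C\uu_j=c_j\uu_j$ for all $j$, then
\begin{equation}\label{eqn:weights}
\frac1p\sum_{i=1}^p\g_i^\top\C^k\g_i=\sum_{j=1}^nw_jc_j^k .
\end{equation}
In other words, the estimator counts the $j$-th eigenvalue with weight $w_j$
instead of one. For Gaussian vectors, these weights are close to one on average.

\begin{lemma}\label{lem:trace}
Fix $\gamma_1,\dots,\gamma_n>0$ with sum $\Gamma$. Let $\g_1,\dots,\g_p$ be
independent standard Gaussian vectors, with $p\ge8\eps^{-2}\log(2/\delta)$. Then
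$\sum_j\gamma_j|w_j-1|\le\eps\Gamma$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
Each $pw_j$ is a sum of $p$ squares of independent standard Gaussians. For
$|s|\le1/4$, the Gaussian integral and eqn.~(\ref{eqn:taylor}) give
\[
\E\,e^{sp(w_j-1)}=\left(\frac{e^{-s}}{\sqrt{1-2s}}\right)^{p}
=\exp\left(\frac p2\sum_{k\ge2}\frac{(2s)^k}{k}\right)\le e^{2ps^2},
\]
because $\sum_{k\ge2}|x|^k/k\le x^2$ when $|x|\le1/2$. Set
$Z=\sum_j(\gamma_j/\Gamma)|w_j-1|$ and $s=\eps/4$. By Markov's inequality,
convexity, and $e^{|x|}\le e^x+e^{-x}$,
\[
\mathbb{P}[Z>\eps]
\le e^{-sp\eps}\sum_{j=1}^n\frac{\gamma_j}{\Gamma}\,\E\,e^{sp|w_j-1|}
\le2e^{-sp\eps+2ps^2}=2e^{-p\eps^2/8}\le\delta.\qedhere
\]
\end{proof}

\section{Additive error bound for arbitrary SPD matrices}

For $\alpha>0$ and an integer $m\ge1$, let $\C=\I_n-\A/\alpha$ and
\begin{equation}\label{eqn:estimator}
L_m(\alpha)=n\log\alpha-\sum_{k=1}^m\frac1k\cdot
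\frac1p\sum_{i=1}^p\g_i^\top\C^k\g_i .
\end{equation}
The next lemma involves no probability. It bounds the error at scale $\alpha$ in
terms of a reference scale $\beta$, which the algorithm does not need to know.

\begin{lemma}\label{lem:series}
Let $\beta>\lambda_1$ and $\gamma_j=\log(\beta/\lambda_j)$. Suppose that
$0<\alpha\le\beta$ and $\lambda_1/\alpha+\lambda_1/\beta\le2$. Then, for all
$\g_1,\dots,\g_p$ and all $m\ge1$,
\[
\left|L_m(\alpha)-\logdet(\A)\right|\le
\sum_{j=1}^n\gamma_j\left(|w_j-1|+\Big(1-\frac{\lambda_n}{\beta}\Big)^m\right).
\]
\end{lemma}

\begin{proof}
Put $c_j=1-\lambda_j/\alpha$ and $r_j=1-\lambda_j/\beta$. The two conditions on
$\alpha$ give $c_j\le r_j$ and $-c_j\le r_j$, respectively, so
$|c_j|\le r_j<1$. Since $\log\lambda_j=\log\alpha+\log(1-c_j)$,
eqns.~(\ref{eqn:taylor}) and~(\ref{eqn:weights}) give
\[
L_m(\alpha)-\logdet(\A)=\sum_{j=1}^n
\left((1-w_j)\sum_{k\le m}\frac{c_j^k}{k}+\sum_{k>m}\frac{c_j^k}{k}\right).
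\]
In absolute value, the first inner sum is at most
$\sum_{k\ge1}r_j^k/k=\gamma_j$, and the second is at most
$r_j^m\sum_{k\ge1}r_j^k/(k+m)\le r_n^m\gamma_j$.
\end{proof}

\subsection{Algorithm}

Algorithm~\ref{alg:main} is Algorithm~3 of~\cite{BDKKZ17}, with the parameter
values specified in that paper.

\begin{algorithm}[h!]
\begin{itemize}
\item Input: SPD matrix $\A$, parameters $\eps,\delta$, and an integer $m\ge1$.
\begin{enumerate}
\item Run Algorithm~\ref{alg:power} with $t=\lceil\log\sqrt{4n}\,\rceil$ and
$q=\lceil4.82\log(1/\delta)\rceil$, and set $\alpha=7\tilde\lambda_1$.
\item Draw $p=\lceil20\eps^{-2}\log(2/\delta)\rceil$ independent standard
Gaussian vectors $\g_1,\dots,\g_p$.
\item For each $i$, form $\C\g_i,\dots,\C^m\g_i$ by repeated multiplication with
$\C=\I_n-\A/\alpha$.
\end{enumerate}
\item Return $\alogdet(\A)=L_m(\alpha)$, as defined in
eqn.~(\ref{eqn:estimator}).
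\end{itemize}
\caption{The log determinant estimator of~\cite{BDKKZ17}}\label{alg:main}
\end{algorithm}

\subsection{Error bound}

We can now prove the main result.

\begin{lemma}\label{lem:additive}
Let $\Gamma=\sum_j\log(7\lambda_1/\lambda_j)$. With probability at least
$1-2\delta$, the output of Algorithm~\ref{alg:main} satisfies, for all $m\ge1$
simultaneously,
\[
\left|\alogdet(\A)-\logdet(\A)\right|\le
\left(\eps+\Big(1-\frac1{7\kappa}\Big)^m\right)\Gamma .
\]
In particular, the error is at most $2\eps\Gamma$ for
$m\ge\lceil7\kappa\log(1/\eps)\rceil$.
\end{lemma}

\begin{proof}
Take $\beta=7\lambda_1$ and $\gamma_j=\log(\beta/\lambda_j)$. The values of
$t,q,p$ meet the hypotheses of Lemmas~\ref{lem:power} and~\ref{lem:trace}. By a
union bound, with probability at least $1-2\delta$ we have both
\[
\tfrac78\lambda_1\le\alpha\le\beta
\qquad\text{and}\qquad
\sum_j\gamma_j|w_j-1|\le\eps\Gamma .
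\]
Then $\lambda_1/\alpha+\lambda_1/\beta\le\frac87+\frac17<2$, and
Lemma~\ref{lem:series} gives the bound. The last claim follows from
$(1-x)^m\le e^{-mx}$ for $0\le x\le1$.
\end{proof}

\subsection{Running time}

The algorithm multiplies $\A$ by $q(t+1)+pm$ vectors. The diagonal of $\A$ is
positive, so $\nnz(\A)\ge n$, and each product together with the accompanying
vector operations costs $\OO(\nnz(\A))$. The total, as in~\cite{BDKKZ17}, is
\[
\OO\left(\nnz(\A)\left(m\eps^{-2}+\log n\right)\log(1/\delta)\right).
\]

\section{Relative error bound for matrices with bounded eigenvalues}

Suppose now that the eigenvalues of $\A$ lie in $(\theta_1,1)$, where
$0<\theta_1<1$. Following~\cite{BDKKZ17}, replace Step~1 of
Algorithm~\ref{alg:main} by $\alpha=1$.

\begin{lemma}\label{lem:relative}
With probability at least $1-\delta$, the modified algorithm satisfies, for all
$m\ge\lceil\theta_1^{-1}\log(1/\eps)\rceil$,
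\[
\left|\alogdet(\A)-\logdet(\A)\right|\le2\eps\,|\logdet(\A)| .
\]
\end{lemma}

\begin{proof}
Apply Lemmas~\ref{lem:trace} and~\ref{lem:series} with $\alpha=\beta=1$ and
$\gamma_j=\log(1/\lambda_j)$. Here $\sum_j\gamma_j=|\logdet(\A)|$ and
$(1-\lambda_n)^m\le e^{-m\theta_1}\le\eps$.
\end{proof}

\noindent For the smallest such $m$, the $pm$ products take
$\OO\left(\nnz(\A)\,\theta_1^{-1}\eps^{-2}\log(1/\eps)\log(1/\delta)\right)$
time.

\section{Conclusions}

Both guarantees of~\cite{BDKKZ17} follow from comparing the algorithm's Taylor
series with a fixed positive one. The comparison asks for only two things from
the random choices: a rough estimate of $\lambda_1$, and a small weighted
average of the deviations $|w_j-1|$. The proofs also show that
$q=\lceil\log_2(1/\delta)\rceil$ restarts and
$p=\lceil8\eps^{-2}\log(2/\delta)\rceil$ Gaussian vectors are enough.

\begin{thebibliography}{KDSGD20}

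\bibitem[AT11]{AT11}
H.~Avron and S.~Toledo.
Randomized algorithms for estimating the trace of an implicit symmetric positive
semi-definite matrix. \emph{J. ACM}, 58(2), 2011.

\bibitem[BDKKZ17]{BDKKZ17}
C.~Boutsidis, P.~Drineas, P.~Kambadur, E.-M.~Kontopoulou, and A.~Zouzias.
A randomized algorithm for approximating the log determinant of a symmetric
positive definite matrix. \emph{Linear Algebra Appl.}, 533, 2017.
arXiv:1503.00374 (numbering follows the arXiv version).

\bibitem[BP99]{BP99}
R.~P.~Barry and R.~K.~Pace.
Monte Carlo estimates of the log determinant of large sparse matrices.
\emph{Linear Algebra Appl.}, 289, 1999.

\bibitem[CK22]{CK22}
A.~Cortinovis and D.~Kressner.
On randomized trace estimates for indefinite matrices with an application to
determinants. \emph{Found. Comput. Math.}, 22, 2022. arXiv:2005.10009.

\bibitem[CTU22]{CTU22}
T.~Chen, T.~Trogdon, and S.~Ubaru.
Randomized matrix-free quadrature: unified and uniform bounds for stochastic
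Lanczos quadrature and the kernel polynomial method. arXiv:2204.01941.

\bibitem[HMS15]{HMS15}
I.~Han, D.~Malioutov, and J.~Shin.
Large-scale log-determinant computation through stochastic Chebyshev expansions.
In \emph{ICML}, 2015. arXiv:1503.06394.

\bibitem[IP26]{IP26}
G.~Iakovidis and A.~Pensia.
Fast algorithms for sparse PCA and robust sparse estimation.
arXiv:2609.09701, 2026.

\bibitem[KDSGD20]{KDSGD20}
E.-M.~Kontopoulou, G.-P.~Dexter, W.~Szpankowski, A.~Grama, and P.~Drineas.
Randomized linear algebra approaches to estimate the von Neumann entropy of
density matrices. \emph{IEEE Trans. Inform. Theory}, 66, 2020. arXiv:1801.01072.

\bibitem[KW92]{KW92}
J.~Kuczy\'nski and H.~Wo\'zniakowski.
Estimating the largest eigenvalue by the power and Lanczos algorithms with a
random start. \emph{SIAM J. Matrix Anal. Appl.}, 13(4), 1992.

\bibitem[LQ26]{LQ26}
K.~Liu and B.~Qu.
Information limits of low-rank approximation certification.
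arXiv:2610.03321, 2026.

\bibitem[MdV25]{MdV25}
Y.~Maus and T.~de Vos.
Distributed sparsest cut via eigenvalue estimation. arXiv:2508.19898, 2025.

\bibitem[RA15]{RA15}
F.~Roosta-Khorasani and U.~Ascher.
Improved bounds on sample size for implicit matrix trace estimators.
\emph{Found. Comput. Math.}, 15, 2015. arXiv:1308.2475.

\bibitem[Tre11]{Tre11}
L.~Trevisan.
Graph partitioning and expanders. Lecture notes, Stanford University, 2011.

\end{thebibliography}

\end{document}
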